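# Hong-Ou-Mandel interference in a disordered chain with a drive-induced temporal-average symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a tunable beam splitter and Hong-Ou-Mandel interference between the two ends of a Su-Schrieffer-Heeger chain whose disorder has no symmetry, either exactly or on average. The on-site and hopping disorder may be of order one, is unknown, and may drift in time. A slow pump permutes the sites cyclically, so its Floquet eigenstates have equal weight on every site, whatever the disorder. We prove that these states are reached from single sites, without closing a quasienergy gap, by gradually lengthening the pump period. The 50:50 ratio is therefore quantized and needs no calibration. For $2N$ sites and any fixed $\alpha>0$, error $\varepsilon$ is reached in time $O[N\ln^{1+\alpha}(N/\varepsilon)+\ln^{3+2\alpha}(1/\varepsilon)]$ with bounded global controls. This is optimal in $N$ up to a polylogarithmic factor, whereas the edge-state scheme with temporal-average inversion symmetry takes exponential time. The same passage turns an open chain of $M$ sites into an $M$-port Fourier interferometer, up to phases at the ports. All results are analytical.

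## I. INTRODUCTION

Topological bands support boundary states and quantized transport that survive imperfections [1,2]. In one dimension, the Su-Schrieffer-Heeger (SSH) chain [3] and its relatives have been used for state transfer [4,5] and for splitting light [6,7]. Complete transfer is comparatively easy to protect, because a particle only has to follow one gapped level. An equal splitting is harder, since something must fix the number $1/2$.

That number is essential for Hong-Ou-Mandel (HOM) interference [8], which has been observed with topological boundary states [9] and proposed for Thouless pumps [10]. Hu, Hu, Li, Zhong, and Lei [11] obtained it from the beating of the two hybridized edge states of an SSH chain. They showed numerically that the interference survives inversion-symmetric disorder, and also fluctuating disorder that is symmetric on temporal average. The scheme has since been extended to coupled symmetric chains [12].

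Three restrictions remain. First, generic static on-site disorder destroys the interference [11]. Second, the ratio is set by a dynamical phase, which must be retuned for each sample with static hopping disorder. Third, the edge-state energy derived in Ref. [11] is at most $v_0^N$, where $v_0<1$ is the largest hopping ratio. The duration is thus at least $(\pi/4)v_0^{-N}$.

Quantum control offers other routes. Adiabatic passage to a circulant Hamiltonian produces Fourier states, provided that the circulant symmetry is built into the couplings [13]. Ensemble control and composite pulses compensate static errors of a two-level system, including for $\pi/2$ rotations [14,15]. Concatenated sequences suppress weak dynamical errors [16], and chirped pulses robustly permute the levels of larger systems [17,18].

In this work, we let the drive create the symmetry. We prove that one explicit sequence realizes the $M$-port Fourier transform for all disorder in a prescribed range (Theorem 1). From it we obtain an end-to-end beam splitter and HOM interference free of the three restrictions above (Theorem 2). The disorder need not be weak, static, or of zero mean, and its drift time only has to be polylogarithmic in $1/\varepsilon$. To our knowledge, no earlier beam splitter or multiport has this guarantee. The price is that both hoppings and a potential must be modulated, and that the phases at the ports depend on the disorder.

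Several ingredients are borrowed. Equal-weight Floquet eigenstates and their emergent symmetry are familiar from discrete time crystals [19]. Floquet states have been prepared by chirping a drive [20], and Landau-Zener sweeps have been used as robust steps of a Floquet cycle [21]. Our adiabatic estimate adapts superadiabatic iteration [22] to discrete time [23]. What we add is a gapped path for unknown disorder, and a proof that the symmetry fixes the output to exponential accuracy under drift.

The paper proceeds as follows. Section II introduces the chain and its Floquet eigenstates. Section III derives the multiport, the beam splitter, and HOM interference. Section IV treats fast noise and the limits on any protocol, and Sec. V summarizes. The appendices prove three lemmas.

## II. DRIVEN SU-SCHRIEFFER-HEEGER MODEL AND FLOQUET EIGENSTATES

Consider noninteracting bosons on an open chain of $M\ge2$ sites ($\hbar=1$),

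$$
\begin{aligned}
\hat H(t)={}&\sum_{n=1}^{M}\big[V_n(t)+(-1)^{n+1}\Delta(t)+nF(t)\big]\hat b_n^\dagger\hat b_n\\
&+\Big[v(t)\sum_{n\ \rm odd}J_n(t)\hat b_n^\dagger\hat b_{n+1}+w(t)\sum_{n\ \rm even}J_n(t)\hat b_n^\dagger\hat b_{n+1}+{\rm H.c.}\Big].
\end{aligned}\tag{1}
$$

The controls are the hoppings $v,w\in[0,1]$, the Rice-Mele potential $\Delta$ [24], and a tilt $F$. The tilt is not needed for the two-port device. As in Ref. [11], the hopping disorder $J_n$ is multiplicative. Unless stated otherwise we work with one particle, and $|n\rangle$ denotes site $n$.

Fix any $W\ge0$ and $0<J_-\le J_+$. We call the disorder *admissible with drift time* $t_c$ if two conditions hold.

1. For real $t$, $V_n$ is real, $|V_n|\le W$, and $J_-\le|J_n|\le J_+$. The $J_n$ may be complex.
2. $V_n$ and $J_n$ extend analytically to $|{\rm Im}\,t|<t_c$, with modulus at most $3\max(W,J_+)$.

Static disorder satisfies the second condition for every $t_c$. So does disorder with frequencies at most $1/t_c$, since such a function grows by at most $e^{|{\rm Im}\,t|/t_c}$ off the real axis. No probability distribution is assumed.

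Fix an integer $m\ge1$ and put $\alpha=1/m$. Positive constants $C,c$ may change from line to line. They depend only on $W,J_\pm,m$, and, where the whole $M$-site period is involved, on $M$. Cauchy's estimate gives $|\dot V_n|,|\dot J_n|\le C/t_c$ for $|{\rm Im}\,t|\le t_c/2$.

Our pulses use the smooth step

$$
\chi(s)=c_m\int_0^s e^{-x^{-m}-(1-x)^{-m}}dx,\qquad \chi(1)=1 .
$$

Let $\Delta_0=W+1$, and let $s\in[0,1]$ be the elapsed fraction of a pulse of duration $\tau$ and amplitude $\lambda$. The two pulse types are

$$
\begin{aligned}
v\text{ pulse:}&\quad v=\lambda\sin\pi\chi(s),\quad \Delta=\Delta_0\cos\pi\chi(s),\quad w=F=0,\\
w\text{ pulse:}&\quad w=\lambda\sin\pi\chi(s),\quad \Delta=-\Delta_0\cos\pi\chi(s),\quad v=F=0 .
\end{aligned}\tag{2}
$$

During either pulse the chain splits into dimers. Apart from a scalar, the dimer $(n,n+1)$ has the Hamiltonian

$$
h=(\delta_n+\Delta_0\cos\pi\chi)\sigma_z+\lambda\sin\pi\chi\,(J_n\sigma_++J_n^*\sigma_-),\tag{3}
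$$

where $\delta_n=(V_n-V_{n+1})/2$ and $|\delta_n|<\Delta_0$. A slow pulse exchanges the two sites. The following quantitative form is proved in Appendix B.

**Lemma 1.** *Let $\lambda\in[1/2,1]$ and let $\ell$ be sufficiently large. If $\tau\ge C\ell^{1+\alpha}$ and $t_c\ge C\ell$, the propagator of each dimer is within $C\tau e^{-c\ell}$ of an off-diagonal unitary, for any starting time.*

One *period* consists of three segments, each of duration $\tau$. The first is idle, with $v=w=\Delta=0$ and $F=F_0\equiv7\Delta_0$. It is followed by a $v$ pulse and then a $w$ pulse.

For slow pulses this is a Thouless pump [25] with open ends. It moves a particle around the loop $1\to3\to5\to\cdots\to4\to2\to1$. The position of site $n$ on the loop is

$$
q(n)=(n-1)/2\quad(n\text{ odd}),\qquad q(n)=M-n/2\quad(n\text{ even}).
$$

With perfect exchanges, the period acts as a shift $S$ that raises $q$ by one modulo $M$ and attaches an unknown phase at each site. For any such phases,

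$$
\Omega S\Omega^\dagger=\omega S,\qquad \Omega=\sum_n\omega^{q(n)}|n\rangle\langle n|,\qquad \omega=e^{2\pi i/M}.\tag{4}
$$

In $M$ periods each particle visits every site, so all particles collect the same phase and $S^M\propto1$. The eigenvalues of $S$ form a regular $M$-gon. A diagonal change of gauge makes $S$ proportional to the plain cyclic permutation, which for $M=2$ is the inversion of the dimer. In this sense the drive imposes a temporal-average symmetry on a sample that has none.

To reach the eigenstates of $S$ we need a gapped path. For static disorder, write $U_*(\tau,\lambda)$ for the propagator over one period. Define

$$
\tau_0=\frac1{MF_0},\qquad
\mathcal A=\big([\tau_0,2\tau_0]\times[0,1]\big)\cup\big([\tau_0,\infty)\times[\tfrac12,1]\big).
$$

**Lemma 2.** *There is $g>0$ such that the eigenvalues of $U_*(\tau,\lambda)$ are at least $2g$ apart, for all $(\tau,\lambda)\in\mathcal A$ and all static admissible disorder. They can be labeled $a=1,\dots,M$ in clockwise order, continuously in all parameters, so that label $a$ belongs to the eigenvector $|a\rangle$ at $\lambda=0$.*

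The proof is in Appendix C. The order of operations matters. At a long period and zero hopping, the unknown phases can make two quasienergies coincide. We therefore switch on the hopping at a short period and slow down afterwards.

## III. QUANTIZED BEAM SPLITTER AND HONG-OU-MANDEL INTERFERENCE

### A. Fourier multiport

Let $\ell$ be a large parameter, and set

$$
\tau_1=C_1\ell^{1+\alpha},\qquad \rho=C_2\tau_1\ell,\qquad K=\lceil\rho\ell\rceil,\qquad \kappa=\frac{\tau_0}{4\tau_1},
$$

with sufficiently large constants $C_1,C_2$. Period number $k$ starts at time $t(k)$ and has parameters $\tau(k),\lambda(k)$, where

$$
t(z)=3\tau_0z+6\tau_1\rho\tanh\frac z\rho,\qquad
\tau(z)=\frac{t(z+1)-t(z)}3,\qquad
\lambda(z)=\frac1{1+\kappa\cosh^2(z/\rho)}.\tag{5}
$$

We run the periods $k=-K,\dots,-1$ and call their total propagator $\mathcal U$.

**Theorem 1.** *Let $0<\varepsilon\le1/2$ and $\ell=C\ln(1/\varepsilon)$. The sequence (5) has duration $O[\ln^{3+2\alpha}(1/\varepsilon)]$. For every admissible disorder with $t_c\ge C\ln^{3+2\alpha}(1/\varepsilon)$, there are diagonal unitaries $D,D'$ such that*

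$$
\|\mathcal U-D\mathcal FD'\|\le\varepsilon,\qquad
\mathcal F_{na}=\frac{\omega^{q(n)(a-1)}}{\sqrt M}.\tag{6}
$$

We call a quantity *negligible* if it is at most $Ce^{-c\ell}$. This property survives square roots and multiplication by powers of $\ell$. We write $u\simeq u'$ if the two vectors differ negligibly after adjusting a phase. The proof uses the following adiabatic lemma, derived in Appendix A.

**Lemma 3.** *Let $U(z)$ be a matrix function, analytic within distance $\ell$ of an interval $[k_0,k_1]$ with integer ends, and unitary for real $z$. Suppose that for each $x\in[k_0,k_1]$ the eigenvalues $\mu_a(x)$ of $U(x)$, labeled continuously, are at least $g$ apart. Suppose also that*

$$
\|U(z)-U(x)\|\le\eta\equiv g/100\qquad\text{for }|z-x|<\ell .
$$

*For sufficiently large $\ell$ there are unit vectors $f_a(k)$, $k=k_0,\dots,k_1$, within $1/20$ of unit eigenvectors $e_a(k)$ of $U(k)$, with the following properties. The constants depend only on $g$ and the matrix size.*

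*(a) $U(k)f_a(k)\simeq f_a(k+1)$.*

*(b) Let $\Omega$ be any unitary and $|\nu|=1$. If $\Omega U(x)\Omega^\dagger-\nu U(x)$ is negligible for all real $x$ with $|x-k|<\ell$, then $\Omega f_a(k)\simeq f_b(k)$. Here $\mu_b(k)$ is the eigenvalue closest to $\mu_a(k)/\nu$.*

*(c) If $U(x)$ is negligibly close to a diagonal matrix for all real $x$ with $|x-k|<\ell$, then $f_a(k)\simeq|n\rangle$ for some site $n$.*

Part (b) is the essential point. Under drift, the true state differs from the instantaneous eigenstate by corrections that are not exponentially small. Part (b) says that these corrections respect Eq. (4), so they cannot change the splitting ratio.

*Proof of Theorem 1.* We work on all of $[-K,K]$, since the second half is needed below.

*The path.* From Eq. (5),

$$
\tau(x)=\tau_0+2\tau_1\int_0^1{\rm sech}^2\frac{x+y}{\rho}\,dy .
$$

If $\lambda(x)<1/2$, then ${\rm sech}^2(x/\rho)<\kappa$. The integrand is then at most $e^{2/\rho}\kappa\le2\kappa$, so $\tau(x)\le2\tau_0$. Hence $(\tau(x),\lambda(x))\in\mathcal A$ for every real $x$. Moreover,

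$$
\begin{aligned}
&\tau_1\le\tau(x)\le3\tau_1,\quad\lambda(x)\ge\tfrac12&&\text{for }|x|<\ell,\\
&\lambda(x)\le4\kappa^{-1}e^{-2(\ell-1)}&&\text{for }|x\pm K|<\ell .
\end{aligned}\tag{7}
$$

*Slow variation.* Define $U(z)=X(3)$, where $i\partial_sX=\tau(z)HX$ on $0\le s\le3$ and $X(0)=1$. The controls run through the three segments with amplitude $\lambda(z)$. The disorder is evaluated at $t(z)+\tau(z)s$, with $J_n^*(t)$ continued as $\overline{J_n(\bar t)}$. For integer $k$, $U(k)$ is the propagator of period $k$.

For $|{\rm Im}\,z|\le\pi\rho/4$ we have ${\rm Re}\cosh^2(z/\rho)\ge0$ and $|\cosh(z/\rho)|^2\ge1/2$. Thus $|\lambda|\le1$ and $|{\rm sech}^2(z/\rho)|\le2$ there. For $|{\rm Im}\,z|\le\ell$, Cauchy's estimate then gives

$$
|t'|,\ |\tau|\le C\tau_1,\qquad|\tau'|\le C\tau_1/\rho,\qquad|\lambda'|\le C/\rho .
$$

Let $x$ be real and $|z-x|<\ell$. Let $U_*(x)$ denote $U_*(\tau(x),\lambda(x))$ with the disorder frozen at time $t(x)$. The times entering $U(z)$ lie within $C\tau_1\ell$ of $t(x)$. Comparing the two generators and applying Duhamel's formula gives

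$$
\|U(z)-U_*(x)\|\le C\Big(\frac{\tau_1\ell}{\rho}+\frac{\tau_1^2\ell}{t_c}\Big),\tag{8}
$$

as long as the right side is at most one.

Choose $C_2$ large and require $t_c\ge C\tau_1^2\ell$, so that the right side is at most $\eta/2$. By Lemma 2, the eigenvalues of the unitary $U(x)$ are then at least $g$ apart, and they inherit the labels of $U_*(x)$. Lemma 3 therefore applies.

*The ends.* By Eq. (7), $U(x)$ is negligibly close to a diagonal matrix near $x=\pm K$. Lemma 3(c), with the labels of Lemma 2, gives $f_a(\pm K)\simeq|a\rangle$. Errors add linearly under unitary evolution, and $K$ is polynomial in $\ell$. Lemma 3(a) thus yields

$$
\mathcal U|a\rangle\simeq f_a(0).\tag{9}
$$

*The center.* For real $|x|<\ell$, Lemma 1 and Eq. (7) show that $U(x)$ is negligibly close to a shift $S$, with phases that may depend on $x$. By Eq. (4), Lemma 3(b) applies with $\nu=\omega$. The eigenvalues of $U(0)$ are negligibly close to a regular $M$-gon and are labeled clockwise. Therefore

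$$
\Omega f_a(0)\simeq f_{a+1}(0),\qquad f_a(0)\simeq\Omega^{a-1}f_1(0).\tag{10}
$$

By Eq. (9), the $f_a(0)$ are orthonormal up to negligible errors. Hence

$$
\langle f_1(0)|\Omega^j|f_1(0)\rangle=\sum_n\omega^{jq(n)}|\langle n|f_1(0)\rangle|^2
$$

is negligible for $j=1,\dots,M-1$. Fourier inversion shows that every $|\langle n|f_1(0)\rangle|^2$ is negligibly close to $1/M$.

Let $D$ contain the phases of the components of $f_1(0)$. Equation (10) becomes $f_a(0)\simeq D\mathcal F|a\rangle$. With Eq. (9), this proves Eq. (6) once $\ell=C\ln(1/\varepsilon)$.

The duration is at most $3\tau_0K+6\tau_1\rho=O(\ell^{3+2\alpha})$. The required drift time $C\tau_1^2\ell$ has the same order. ∎

### B. Tunable beam splitter

For $M=2$, $\mathcal F$ is the Hadamard matrix. Theorem 1 then gives a 50:50 beam splitter in which no pulse area has been tuned.

For other ratios, we continue the sequence through period $K-1$. In the idle segment of period $0$ we increase $F$ by $2\varphi/\tau(0)$. The added term commutes with the idle Hamiltonian. Up to a global phase, it therefore inserts $e^{i\varphi\sigma_z}$ at time $t(0)$. This is a Floquet analog of the phase jump in adiabatic plane-rotation pulses [26].

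By Lemma 3(a), the second half of the sequence sends $f_a(0)$ to $|a\rangle$ up to a phase. It therefore equals $D''\mathcal F^\dagger D^\dagger$ up to a negligible error, with $D''$ diagonal and the same $D$ as before. The unknown $D$ commutes with the inserted phase and cancels:

$$
D''\mathcal F^\dagger D^\dagger e^{i\varphi\sigma_z}D\mathcal FD'=D''B_\varphi D',\qquad
B_\varphi=\begin{pmatrix}\cos\varphi&i\sin\varphi\\ i\sin\varphi&\cos\varphi\end{pmatrix}.\tag{11}
$$

The angle is set by the control alone. We now place this element in a long chain.

**Theorem 2.** *Let the chain have $2N$ sites, and let $\varphi\in[0,\pi/2]$ and $0<\varepsilon\le1/2$. There is a disorder-independent sequence of bounded controls $v,w,\Delta$, with $F=0$, of duration*

$$
T\le C\big[N\ln^{1+\alpha}(N/\varepsilon)+\ln^{3+2\alpha}(1/\varepsilon)\big].\tag{12}
$$

*For every admissible disorder with*

$$
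t_c\ge C\big[\ln(N/\varepsilon)+\ln^{3+2\alpha}(1/\varepsilon)\big],\tag{13}
$$

*its propagator, restricted to inputs in the span of $|1\rangle$ and $|2N\rangle$, is within $\varepsilon$ of $DB_\varphi D'$. Here $D,D'$ are diagonal unitaries on these two sites. The constants do not depend on $N$.*

*Proof.* The sequence has three stages. Bringing the particles together and separating them by pumping follows Ref. [10].

First apply $N-1$ pulses with $\lambda=1$, alternating in type and starting with a $v$ pulse. Perfect exchanges would carry $|1\rangle$ to $|N\rangle$ and $|2N\rangle$ to $|N+1\rangle$, up to phases.

Next apply the $M=2$ sequence of Eq. (11), with error $\varepsilon/2$, to the bond $(N,N+1)$. For odd $N$ this is a $v$ bond, and we keep $w=0$ so that the dimer is isolated. On this dimer a tilt $F$ is equivalent to $\Delta=-F/2$, up to a common energy. For even $N$, interchange $v$ and $w$ and reverse the sign of $\Delta$.

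Finally, repeat the first $N-1$ pulses in the opposite order. This returns sites $N$ and $N+1$ to $1$ and $2N$.

For the transport pulses take $\ell'=C\ln(N/\varepsilon)$ and $\tau=C\ell'^{1+\alpha}$. Each pulse is a direct sum over dimers, so its operator-norm error is that of the worst dimer. By Lemma 1, the total transport error is at most $CN\tau e^{-c\ell'}\le\varepsilon/2$. Adding the durations and combining the conditions on $t_c$ gives Eqs. (12) and (13). ∎

For balanced splitting, the middle stage can simply be the sequence of Theorem 1, since $\mathcal F$ equals $B_{\pi/4}$ up to port phases. In a long chain $T$ far exceeds the required $t_c$, so the disorder may change completely many times during one run.

### C. Hong-Ou-Mandel interference

Inject one boson at each end and use the balanced splitter. The input phases multiply this state by an overall factor. The two coincidence amplitudes cancel for any output phases. The ideal output is therefore

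$$
|\psi_{\rm NOON}\rangle=\frac{|1,1\rangle+e^{i\Theta}|2N,2N\rangle}{\sqrt2},\tag{14}
$$

where $|n,n\rangle$ is the normalized state with both bosons on site $n$.

Let $\hat b^\dagger(u)$ create a boson in the mode $u$. The norm of $\hat b^\dagger(u)\hat b^\dagger(u')|{\rm vac}\rangle$ is at most $\sqrt2\|u\|\|u'\|$. Replacing the two output modes one at a time shows that the true state is within $2\sqrt2\,\varepsilon$ of Eq. (14), up to a global phase. Consequently,

$$
P_{\rm coincidence}\le8\varepsilon^2,\qquad
|\langle\psi_{\rm NOON}|\psi(T)\rangle|\ge1-4\varepsilon^2 .\tag{15}
$$

These bounds hold for each disorder realization, with its own $\Theta$.

Theorem 1 also protects the many-boson version of this effect, the suppression law of Ref. [27]. Inject one boson at each of the $M$ sites. The ideal amplitude for output sites $n_1,\dots,n_M$ is proportional to the permanent of $(\mathcal F_{n_ja})_{j,a}$, whatever $D$ and $D'$ are.

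A cyclic shift of the columns leaves this permanent unchanged. It also multiplies row $j$ by $\omega^{q(n_j)}$. The amplitude therefore vanishes unless $\sum_jq(n_j)\equiv0\pmod M$. The $M$-boson propagator has error at most $M\varepsilon$, so all forbidden outputs together have probability at most $M^2\varepsilon^2$.

## IV. FAST TEMPORAL DISORDER AND LIMITS OF THE PROTECTION

### A. Fast disorder of zero mean

Rapidly fluctuating disorder, of the kind studied in Ref. [11], can be added to the admissible disorder. Let $H_f(t)$ be a random Hermitian single-particle term with zero mean and $\|H_f\|\le\zeta$. Assume that it is independent on consecutive intervals of length at most $t_f$. Fix the admissible disorder, and let $\mathcal U_f$ and $\mathcal U$ be the propagators with and without $H_f$. For any normalized state of $p$ bosons,

$$
\mathbb E\|(\mathcal U_f-\mathcal U)\psi\|^2\le p^2\zeta^2t_fT .\tag{16}
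$$

To see this, write $\mathcal U^\dagger\mathcal U_f=\prod_jX_j$ in the interaction picture, with one independent unitary for each interval. The first Dyson term of $X_j$ has zero mean. On an interval of length $t_j$, the remainder has norm at most $(p\zeta t_j)^2/2$. Since $\|\mathbb EX_j\|\le1$, telescoping gives

$$
\Big\|\prod_j\mathbb EX_j-1\Big\|\le\tfrac12p^2\zeta^2t_fT .
$$

Equation (16) follows because its left side equals $2-2\,{\rm Re}\langle\psi|\prod_j\mathbb EX_j|\psi\rangle$.

At fixed accuracy, the splitter therefore tolerates a noise intensity $\zeta^2t_f$ of order $1/(N\ln^{1+\alpha}N)$. For the edge-state protocol, the same estimate would contain an exponentially large $T$.

### B. Bounds on any protocol

The dependence of Eq. (12) on $N$ is optimal up to the logarithmic factor. With $\hat x=\sum_nn|n\rangle\langle n|$, Eq. (1) gives $|d\langle\hat x\rangle/dt|\le2J_+$ for any potentials. A balanced splitter with $\varepsilon\le1/6$ takes a particle from site $1$ to site $2N$ with probability at least $1/4$. Hence

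$$
T\ge\frac{2N-1}{8J_+}.
$$

No disorder-independent protocol can fix $\Theta$ for all admissible disorder. The replacement $J_1\to e^{i\theta}J_1$ preserves admissibility and conjugates the propagator by $e^{i\theta|1\rangle\langle1|}$. It therefore shifts $\Theta$ by $-2\theta$.

Finally, some control beyond the hoppings is necessary already for $N=1$. With $V_n=\Delta=F=0$ and static $J_1$, the transfer probability is $\sin^2(|J_1|\int v\,dt)$. This cannot stay arbitrarily close to $1/2$ over an interval of $|J_1|$.

## V. SUMMARY AND DISCUSSION

We have shown that a slow pump can supply the symmetry that fixes a splitting ratio. Its Floquet spectrum stays nondegenerate as the period is lengthened, and the adiabatically followed states inherit the cyclic symmetry to exponential accuracy. This gives a Fourier multiport, a tunable beam splitter, and HOM interference under unknown drifting disorder. Compared with Ref. [11], the symmetry assumptions and the calibration are removed, and the duration falls from exponential to nearly linear in $N$.

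The result has limits. The symmetric scheme of Ref. [11] produces a known NOON phase, whereas ours depends on the sample. For static disorder, $\Theta$ can be measured once and removed by a local phase shift. Under drift it varies between runs. This leaves the HOM dip intact, but it must be tracked if the entanglement is to be used.

Our bounds are also asymptotic. The gap $g$ comes from a compactness argument, the dependence of Theorem 1 on $M$ is not quantified, and the logarithmic exponents are not claimed to be optimal. Noise between the slow and fast regimes is not covered. Other perturbations $H'$, such as residual hopping on a bond that is switched off, are controlled only by the general error bound $\int\|H'\|dt$.

The required controls are those of a dimerized Rice-Mele pump. In waveguide arrays they correspond to modulated spacings and widths [4,9], and drift corresponds to slow variations along the guides. The smallest test needs two guides with a gradually lengthening modulation period. Its signature would be a splitting ratio that settles at $1/2$ independently of the mismatch between the guides.

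## APPENDIX A: SUPERADIABATIC STATES AND INHERITED SYMMETRY

Here we prove Lemma 3. We construct a slowly varying solution near each integer and show that it is unique up to negligible errors. Uniqueness then gives all three properties.

*Construction.* Fix $k$ and $a$, and abbreviate $e=e_a(k)$, $\mu=\mu_a(k)$, and $Q=1-|e\rangle\langle e|$. Put $E(z)=U(z)-U(k)$. Let $G$ be the inverse of $U(k)-\mu$ on the range of $Q$, so that $\|G\|\le1/g$.

For an analytic function $y(z)\perp e$, write $u=e+y$ and define the defect

$$
\mathcal N[y](z)=U(z)u(z)-\langle e|U(z)u(z)\rangle\,u(z+1).
$$

It is orthogonal to $e$. Expanding it gives $G\mathcal N[y]=y-\Phi[y]$, where

$$
\Phi[y](z)=G\Big\{\mu\,[y(z+1)-y(z)]-QE(z)u(z)+\langle e|E(z)u(z)\rangle\,y(z+1)\Big\}.
$$

Let $\|\cdot\|_r$ be the supremum norm on $|z-k|<r$, and set $d=1+4/g$. Suppose that $d<r\le\ell$ and $\|y\|_r,\|\tilde y\|_r\le1$. Cauchy's estimate bounds the finite difference, and $\|E\|\le\eta$ bounds the other terms. We obtain

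$$
\|\Phi[y]-\Phi[\tilde y]\|_{r-d}\le\frac1g\Big(\frac1{d-1}+4\eta\Big)\|y-\tilde y\|_r\le\frac12\|y-\tilde y\|_r .\tag{A1}
$$

Start from $y_0=0$ and iterate $y_{j+1}=\Phi[y_j]$. By induction,

$$
\|y_{j+1}-y_j\|_{\ell-(j+1)d}\le2^{-j}\eta/g,\qquad \|y_j\|_{\ell-jd}\le2\eta/g=1/50 .
$$

Stop at $j=\lfloor\ell/2d\rfloor-1$ and call the result $y$. Its defect is negligible on $|z-k|<\ell/2$. Define $u_{a,k}=e+y$, and let $f_a(k)$ be $u_{a,k}(k)$ normalized.

*Uniqueness.* Let $\tilde u(z)$ be analytic on $|z-k|<\ell/4$ and within $1/4$ of a fixed phase multiple of $e$. Suppose that, for some scalar function $\xi$,

$$
U(z)\tilde u(z)-\xi(z)\tilde u(z+1)\quad\text{is negligible on }|z-k|<\ell/4-1 .\tag{A2}
$$

We claim that $\tilde u(k)/\|\tilde u(k)\|\simeq f_a(k)$.

Divide $\tilde u$ by $\langle e|\tilde u\rangle$ to obtain $e+\tilde y$, with $\tilde y\perp e$ and $\|\tilde y\|\le1/3$. This function satisfies Eq. (A2) with a new scalar and a negligible residual $R(z)$. Taking the component along $e$ shows that

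$$
\mathcal N[\tilde y](z)=R(z)-\langle e|R(z)\rangle\,[e+\tilde y(z+1)],
$$

which is negligible. Equation (A1) now gives

$$
\|y-\tilde y\|_{r-d}\le\tfrac12\|y-\tilde y\|_r+Ce^{-c\ell}\qquad(d<r\le\ell/4).
$$

Iterating this $\lceil\ell/4d\rceil-1$ times proves the claim.

*Property (a).* Since $\|U(k+1)-U(k)\|\le\eta$, the component of $e_a(k)$ orthogonal to $e_a(k+1)$ has norm at most $\eta/(g-\eta)$. Thus $u_{a,k}$ meets the uniqueness hypotheses at the center $k+1$, and its normalized value there is $\simeq f_a(k+1)$. The vector $U(k)u_{a,k}(k)$ is a multiple of $u_{a,k}(k+1)$ up to the defect. Unitarity of $U(k)$ gives (a).

*Property (b).* The analytic function $Y(z)=\Omega U(z)\Omega^\dagger-\nu U(z)$ has norm at most $4$ on $|z-k|<\ell$. On the real diameter its norm is at most some negligible $\delta$.

Apply the two-constants theorem [28] to its matrix elements in each half disk. At points with $|z-k|\le\ell/3$, the harmonic measure of the diameter is at least $1-(4/\pi)\arctan(1/3)>1/2$. Hence $\|Y(z)\|\le2\sqrt\delta$ there.

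It follows that $\tilde u=\Omega u_{a,k}$ satisfies Eq. (A2). Also $\|[U(k)-\mu/\nu]\Omega e\|\le\delta$, so $\Omega e\simeq e_b(k)$. Uniqueness for the label $b$ gives (b).

*Property (c).* Apply (b) with $\nu=1$ and a fixed diagonal unitary $\Omega$ with distinct entries. Then $\Omega f_a(k)\simeq f_a(k)$, which forces $f_a(k)\simeq|n\rangle$ for some $n$. ∎

## APPENDIX B: EXCHANGE ON A DRIFTING DIMER

Here we prove Lemma 1. Measure time from the start of the pulse. Since $|\delta_n|\le W<\Delta_0$ and $\lambda|J_n|\ge J_-/2$, Eq. (3) obeys $b_-\le\|h(t)\|\le b_+$ for real $t$ in the pulse, with positive constants $b_\pm$.

Put $t_s=1/b_+$, and let $U(z)$ be the propagator of $h$ along the segment from $zt_s$ to $(z+1)t_s$. Set $s_0=\ell^{-\alpha}/2$. Let $k_0$ and $k_1$ be the first and last integers with $kt_s/\tau\in[s_0,1-s_0]$.

The integrand defining $\chi$ is analytic and bounded by one in the region $|\arg s|,|\arg(1-s)|<\pi/2m$. This region contains the open disks of radius $s_0\sin(\pi/2m)$ about the points of $[s_0,1-s_0]$. For $\tau\ge C\ell^{1+\alpha}$, that radius exceeds $(\ell+2)t_s/\tau$.

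At all the complex times needed, we therefore have $\|\dot h\|\le C(1/\tau+1/t_c)$. For $x\in[k_0,k_1]$ and $|z-x|<\ell$, this gives

$$
\|U(z)-e^{-it_sh(xt_s)}\|\le C\ell\Big(\frac1\tau+\frac1{t_c}\Big).
$$

The two eigenvalues of the exponential are at least $2\sin(b_-/b_+)$ apart. With the constants in Lemma 1 large enough, Lemma 3 applies with $g=\sin(b_-/b_+)$.

For $s\le2s_0$ and for $s\ge1-2s_0$ we have $\sin\pi\chi(s)\le Ce^{-\ell}$. Thus Lemma 3(c) applies at $k_0$ and $k_1$. Because $\delta_n+\Delta_0>0>\delta_n-\Delta_0$, the upper level is the left site at $k_0$ and the right site at $k_1$. The lower level does the opposite.

By Lemma 3(a), the evolution from $k_0$ to $k_1$ exchanges the sites with error at most $C\tau e^{-c\ell}$. The remaining parts of the pulse are diagonal up to $C\tau e^{-\ell}$. ∎

## APPENDIX C: NONDEGENERACY OF THE QUASIENERGY SPECTRUM

Here we prove Lemma 2. The disorder is static, so the phases of the $J_n$ can be gauged away. We take $J_n>0$.

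*Every pulse with $\lambda>0$ has a nonzero transfer amplitude.* Write $h=\mathbf B\cdot\boldsymbol\sigma$ and $\vartheta=\pi\chi$. The field $\mathbf B$ traces half an ellipse in the $xz$ plane. Its polar angle $\beta$ increases from $0$ to $\pi$, because

$$
\frac{d\beta}{d\vartheta}=\frac{\lambda J_n(\Delta_0+\delta_n\cos\vartheta)}{|\mathbf B|^2}>0 .
$$

Let $\mathbf n=\mathbf B/|\mathbf B|$ and $\mathbf n'=d\mathbf n/d\beta$. Let the Bloch vector $\mathbf r$ start at the north pole $\hat{\mathbf z}$, and let $\gamma$ be its angle to $\mathbf n$. The precession $\dot{\mathbf r}=2\mathbf B\times\mathbf r$ gives

$$
\frac{d}{dt}\cos\gamma=\dot\beta\;\mathbf r\cdot\mathbf n',\qquad|\mathbf r\cdot\mathbf n'|\le\sin\gamma .
$$

The function $\gamma$ is Lipschitz, and so $|\dot\gamma|\le\dot\beta$ almost everywhere.

A zero transfer amplitude would mean $\gamma=\pi$ at the end of the pulse. This requires equality throughout, so that $\gamma=\beta$ and $\mathbf r\cdot\mathbf n'=-\sin\beta$. Then $\mathbf r=\mathbf n\cos\beta-\mathbf n'\sin\beta=\hat{\mathbf z}$ at all times. That contradicts the precession equation, since $B_x\ne0$ inside the pulse.

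*Nonzero transfer amplitudes imply a simple spectrum.* Write $U_*=U_wU_v$, with the idle segment included in $U_v$. The factors are block diagonal on the even and odd bonds, respectively. This is the Cantero-Moral-Velázquez form [29], for which the following argument is standard.

The eigenvalue equation is equivalent to $(U_v-\mu U_w^\dagger)\psi=0$. This matrix is tridiagonal, and all its superdiagonal entries are nonzero. Its rows determine $\psi_2,\dots,\psi_M$ successively from $\psi_1$. Every eigenvalue of the unitary $U_*$ is therefore simple.

*Short periods.* At $\lambda=0$ the staggered potentials of the two pulses cancel. Hence $U_*={\rm diag}(e^{-i\theta_n})$ with $\theta_n=\tau(nF_0+3V_n)$. For $\tau\in[\tau_0,2\tau_0]$,

$$
\theta_{n+1}-\theta_n\ge\tau(F_0-6W)>0,\qquad\theta_M-\theta_1\le\tau MF_0\le2 .
$$

These eigenvalues are distinct and in clockwise order. Together with the case $\lambda>0$, the spectrum is simple for all $\tau\in[\tau_0,2\tau_0]$, all $\lambda\in[0,1]$, and all disorder. This parameter set is compact, so the gap has a positive minimum on it.

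*Long periods.* Let $\lambda\ge1/2$. Lemma 1 with $\ell=(\tau/C)^{1/(1+\alpha)}$ shows that the transfer probability tends to one uniformly as $\tau\to\infty$. On any bounded range of $\tau\ge\tau_0$ it has a positive minimum, by the first step and compactness. It is therefore at least some $p_0>0$ for all $\tau\ge\tau_0$.

The products $U_wU_v$ of block unitaries whose transfer probabilities are all at least $p_0$ form a compact set. Each has simple spectrum, so their gaps also have a positive minimum. Let $2g$ be the smaller of the two minima.

Finally, the eigenvalues depend only on $(\tau,\lambda,V_n,|J_n|)$, which range over a contractible set. The labels at $\lambda=0$ thus extend uniquely and continuously. Distinct points on a circle cannot change their cyclic order without meeting, so the order remains clockwise. ∎

## REFERENCES

[1] M. Z. Hasan and C. L. Kane, Rev. Mod. Phys. **82**, 3045 (2010).

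[2] T. Ozawa *et al.*, Rev. Mod. Phys. **91**, 015006 (2019).

[3] W. P. Su, J. R. Schrieffer, and A. J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).

[4] Y. E. Kraus, Y. Lahini, Z. Ringel, M. Verbin, and O. Zilberberg, Phys. Rev. Lett. **109**, 106402 (2012).

[5] N. Lang and H. P. Büchler, npj Quantum Inf. **3**, 47 (2017).

[6] J.-N. Zhang, J.-X. Han, J.-L. Wu, J. Song, and Y.-Y. Jiang, Robust beam splitter with fast quantum state transfer through a topological interface, arXiv:2304.05081.

[7] J. You, J. Song, S. Lee, and S. Kim, Topological edge states enable step-like power transfer for robust arbitrary-ratio power splitting, arXiv:2609.25493.

[8] C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. **59**, 2044 (1987).

[9] J.-L. Tambasco *et al.*, Sci. Adv. **4**, eaat3187 (2018).

[10] S. Hu, Y. Ke, and C. Lee, Phys. Rev. A **101**, 052323 (2020).

[11] S. Hu, M. Hu, S. Li, Z. Zhong, and Z. Lei, Hong-Ou-Mandel interference in a temporal-average-inversion-symmetric chain, arXiv:2409.02767.

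[12] S. Hu, M. Hu, and Z. Lei, Non-Abelian interference of topological edge states, arXiv:2509.23875.

[13] R. G. Unanyan, B. W. Shore, M. Fleischhauer, and N. V. Vitanov, Phys. Rev. A **75**, 022305 (2007); B. T. Torosov and N. V. Vitanov, arXiv:0910.1023; P. A. Ivanov and N. V. Vitanov, arXiv:2001.09693.

[14] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302(R) (2006).

[15] H. G. Tonchev and N. V. Vitanov, Composite quantum gates simultaneously compensated for multiple errors, arXiv:2604.21594.

[16] K. Khodjasteh, D. A. Lidar, and L. Viola, Phys. Rev. Lett. **104**, 090501 (2010).

[17] Z. Leghtas, A. Sarlette, and P. Rouchon, Adiabatic passage and ensemble control of quantum systems, arXiv:1012.5429.

[18] R. Liang, U. Boscain, and M. Sigalotti, Ensemble control of n-level quantum systems with a scalar control, arXiv:2501.12357.

[19] D. V. Else, B. Bauer, and C. Nayak, Phys. Rev. Lett. **117**, 090402 (2016); C. W. von Keyserlingk, V. Khemani, and S. L. Sondhi, Phys. Rev. B **94**, 085112 (2016).

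[20] X. C. Kolesnikow, R. W. Bomantara, A. C. Doherty, and A. L. Grimsmo, Gottesman-Kitaev-Preskill state preparation using periodic driving, arXiv:2303.03541.

[21] L. Asteria *et al.*, Adiabatic realization of anomalous Floquet topological systems, arXiv:2606.16942.

[22] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); M. V. Berry, Proc. R. Soc. London A **414**, 31 (1987); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[23] A. Dranov, J. Kellendonk, and R. Seiler, J. Math. Phys. **39**, 1340 (1998); A. Tanaka, arXiv:1107.2989; D. An, P. C. S. Costa, and D. W. Berry, arXiv:2509.00171.

[24] M. J. Rice and E. J. Mele, Phys. Rev. Lett. **49**, 1455 (1982).

[25] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[26] M. Garwood and Y. Ke, J. Magn. Reson. **94**, 511 (1991).

[27] M. C. Tichy, M. Tiersch, F. de Melo, F. Mintert, and A. Buchleitner, Phys. Rev. Lett. **104**, 220405 (2010).

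[28] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 4.3.

[29] M. J. Cantero, L. Moral, and L. Velázquez, Linear Algebra Appl. **362**, 29 (2003).
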